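\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A zero mass equation without uniqueness at infinity]{Positive solutions to a zero mass scalar field equation without uniqueness at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[
-\Delta u+V(x)u=f(u),\qquad u\in D^{1,2}(\R^N),
\]
where $V\in L^{N/2}(\R^N)$ and $f$ is a double-power nonlinearity. Clapp and Maia found a positive solution assuming a pointwise decay rate for $V$ and a condition on $f$ which makes the positive solution of the limit problem unique. We remove the uniqueness condition, in every dimension, when $V$ does not change sign, and we remove the decay condition when $N=3$. Our solution has less than twice the ground state energy of the limit problem. For $N\ge4$ we weaken the decay condition, and show that the new one has the optimal order for this conclusion.
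\end{abstract}
\maketitle

\section{Introduction}

We look for positive solutions to
\begin{equation}\tag{$\wp_V$}\label{P}
-\Delta u+V(x)u=f(u),\qquad u\in D^{1,2}(\R^N),
\end{equation}
with $N\ge3$, under the following basic assumptions. As usual, $2^*:=\frac{2N}{N-2}$, $S$ is the best Sobolev constant, $V^\pm$ are the positive and negative parts of $V$, and $F(s):=\int_0^sf$.
\begin{enumerate}
\item[$(V1)$] $V\in L^{N/2}(\R^N)\cap L^{\bar r}(\R^N)$ for some $\bar r>N/2$, and $|V^-|_{N/2}<S$.
\item[$(f1)$] $f\in\mathcal C^1[0,\infty)$, $f(0)=0$ and $|f'(s)|\le A_1\min\{s^{p-2},s^{q-2}\}$, where $2<p<2^*<q$.
\item[$(f2)$] $0\le\theta F(s)\le f(s)s<f'(s)s^2$ for some $\theta>2$ and all $s>0$.
\end{enumerate}
The solutions are the critical points of
\[
I_V(u):=\frac12\int_{\R^N}\left(|\nabla u|^2+Vu^2\right)-\int_{\R^N}F(u).
\]

By the work of Berestycki and Lions \cite{bl}, the limit problem
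\begin{equation}\tag{$\wp_0$}\label{P0}
-\Delta u=f(u),\qquad u\in D^{1,2}(\R^N),
\end{equation}
has a ground state. We write $c_0$ for its energy. Benci, Grisanti and Micheletti \cite{bgm} proved that \eqref{P} has a ground state if $V\le0$, and that it has none if $0\not\equiv V\ge0$. Clapp and Maia \cite{cm} then adapted the two-bump method of Bahri and Li \cite{bali} (see also \cite{balions,ew}) and obtained a positive solution, for potentials of any sign, under two further assumptions:
\begin{enumerate}
\item[$(V2)$] $V(x)\le A_0(1+|x|)^{-\kappa}$ for some $\kappa>\max\{2,N-2\}$.
\item[$(f3)$] The quotient $sf'(s)/f(s)$ is decreasing, and its limits at $0$ and at $\infty$ are, respectively, larger and smaller than $2^*-1$.
\end{enumerate}
The first one makes the potential negligible against the attraction of two bumps. The second one makes the positive solution of \eqref{P0} unique, which gives compactness at the levels in $(c_0,2c_0)$. Maia, Pina and Ruviaro \cite{mpr} relaxed $(f2)$, at the price of conditions on the derivatives of $V$, but they kept versions of $(V2)$ and $(f3)$.

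Our aim is to dispense with these two assumptions. Set
\[
W(y):=\int_{\R^N}\frac{V^+(x)}{(1+|x-y|)^{2(N-2)}}\,dx.
\]
This function is continuous and tends to $0$ at infinity. For $N\ge4$ we replace $(V2)$ by
\begin{enumerate}
\item[$(V2')$] $\displaystyle\liminf_{r\to\infty}\ \sup_\Gamma\Big[(\diam\Gamma)^{N-2}\inf_\Gamma W\Big]=0$, where $\Gamma$ runs over the connected subsets of the sphere $\{|y|=r\}$.
\end{enumerate}
This holds if $V^+=o(|x|^{-2}/\log|x|)$ and $N=4$, or if $V^+=o(|x|^{2-N})$ and $N\ge5$; see Lemma \ref{lem:V2}. In particular, it follows from $(V2)$. We prove the following result.

\begin{theorem}\label{thm:main}
Assume $(V1)$, $(f1)$ and $(f2)$. If $V$ changes sign, assume also $(f3)$. If $N\ge4$, assume also $(V2')$. Then \eqref{P} has a positive solution $u$ with $I_V(u)<2c_0$.
\end{theorem}

In the physical dimension, nothing beyond the basic assumptions is left in the case where ground states are known not to exist.

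\begin{corollary}
If $N=3$ and $f$ satisfies $(f1)$ and $(f2)$, then \eqref{P} has a positive solution for every nonnegative $V\in L^{3/2}(\R^3)\cap L^{\bar r}(\R^3)$, $\bar r>3/2$.
\end{corollary}

Here $V$ need not tend to zero: it may be any positive multiple of the characteristic function of a set of finite measure. The quotient $sf'(s)/f(s)$ may be any continuous function with infimum larger than $1$ which equals $q-1$ near $0$ and $p-1$ near $\infty$. We assume nothing about the number of solutions to \eqref{P0}, their nondegeneracy or their energies.

The distinction between $N=3$ and $N\ge4$ in Theorem \ref{thm:main} cannot be avoided.

\begin{theorem}\label{thm:sharp}
Let $N\ge4$, assume $(f1)$ and $(f2)$, and set
\[
v(x):=(1+|x|^2)^{-\frac{N-2}2}\ \text{ if }N\ge5,\qquad v(x):=\frac1{(1+|x|^2)\log(2+|x|^2)}\ \text{ if }N=4.
\]
If $V=Av$ and $A$ is large, then \eqref{P} has no positive solution with $I_V(u)\le2c_0$.
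\end{theorem}

These potentials satisfy $(V1)$ and $W(y)=O(|y|^{2-N})$, so the limit in $(V2')$ cannot be allowed to be merely finite. We do not settle two questions: whether $(V1)$ alone yields a solution of higher energy when $N\ge4$, and whether $(f3)$ can be dropped for potentials which change sign.

The proof of Theorem \ref{thm:main} has two parts. Without $(f3)$, compactness may fail at infinitely many levels below $2c_0$, and we do not try to avoid them. We show instead that, if there is no solution, the whole sublevel set can be pushed to infinity. What must be excluded is that a degenerate solution of \eqref{P0} drifts back from infinity. We use a Lyapunov--Schmidt reduction, as in \cite{am}. The degeneracy is at most one-dimensional, and this allows us to build a second Lyapunov function which traps the bumps far from the origin.

The other part is the construction of a family of test functions below $2c_0$. In \cite{cm} the two bumps are always far apart. We let their distance shrink wherever $W$ is large, by mapping a sphere to the nerve of a cover, as is done in the study of Urysohn widths \cite{gr}. To treat all distances at once we add the squares of the bumps, and use the convexity inequality of Benguria, Brezis and Lieb \cite{bbl}.

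Section \ref{sec:limit} deals with the limit problem and Section \ref{sec:var} with the variational setting. The deformation is built in Section \ref{sec:def}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Sections \ref{sec:ex} and \ref{sec:sharp}.

\section{The limit problem}\label{sec:limit}

From now on $(V1)$, $(f1)$ and $(f2)$ are in force, and $f$ is extended as an odd function. We write $H:=D^{1,2}(\R^N)$, $\|u\|:=|\nabla u|_2$, $B_r(y)$ for open balls and $B_r:=B_r(0)$. Integrals without a domain are over $\R^N$, and $c,C$ denote positive constants. Set
\[
h(s):=f(s)/s,\qquad Q(s):=\tfrac12f(s)s-F(s).
\]
By $(f2)$, both are strictly increasing functions of $|s|$, and $\tau\mapsto F(\sqrt\tau)$ is strictly convex. Hence
\begin{align}
F(t)&\ge\tfrac12h(s)t^2-Q(s)&&\text{for }s,t\in\R,\label{eq:tangent}\\
F(\sqrt{s^2+t^2})&>F(s)+F(t)&&\text{for }s,t>0.\label{eq:super}
\end{align}

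The next statement is due to V\'etois \cite{v} and to Erbe and Tang \cite{et}; see \cite[Section 2]{cm}.

\begin{proposition}\label{prop:limit}
After a translation, every positive solution $w$ of \eqref{P0} is a radially decreasing function of class $\mathcal C^2$, and
\[
c(1+|x|)^{2-N}\le w(x)\le C(1+|x|)^{2-N},\qquad|\nabla w(x)|\le C(1+|x|)^{1-N}.
\]
If $(f3)$ holds, there is only one such radial solution.
\end{proposition}

Note that $-r^{N-1}w'(r)=\int_0^rf(w)s^{N-1}ds$ is positive and increasing in $r$.

\begin{lemma}\label{lem:kernel}
If $w$ is a positive radial solution of \eqref{P0}, then $\ker I_0''(w)$ is spanned by $\partial_1w,\dots,\partial_Nw$ and at most one radial function.
\end{lemma}

\begin{proof}
Expand in spherical harmonics. In degree one, $-w'$ is a positive solution of the linearized equation. So $I_0''(w)$ is nonnegative in this sector and vanishes only on the span of the $\partial_jw$, and it is positive in the sectors of higher degree. A radial element of the kernel is determined by its value at the origin.
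\end{proof}

We call $w$ \emph{degenerate} if the kernel contains a nonzero radial function. We shall also need a uniform decay estimate for subsolutions.

\begin{lemma}\label{lem:decay}
There is $\eps_0>0$ with the following property. Let $M\ge1$, let $Y\subset\R^N$ consist of one or two points, and set $d:=\dist(\cdot,Y)$. Let $z,\psi\in H$ be nonnegative, with $\|z\|,\|\psi\|\le M$, $|h(z)|_{L^{N/2}(\{d\ge M\})}\le\eps_0$ and
\[
-\Delta z\le f(z)+M1_{\{d<M\}},\qquad-\Delta\psi\le f'(z)\psi+M1_{\{d<M\}}.
\]
Then $z+\psi\le C(1+d)^{2-N}$, where $C$ depends only on $M$, $N$ and $f$.
\end{lemma}

\begin{proof}
The coefficients $h(z),f'(z)\le A_1z^{p-2}$ are bounded in $L^s$ for some $s>N/2$. So $z,\psi\le C$ by Moser's iteration. If $t:=d(x)/2\ge M$, the function $\tilde z:=t^{(N-2)/2}z(x+t\,\cdot)$ satisfies $-\Delta\tilde z\le a\tilde z$ in $B_1$, with $|a|_{N/2}\le\eps_0$ and $0\le a\le A_1\tilde z^{2^*-2}$. For small $\eps_0$, the argument of Brezis and Kato \cite{bk} bounds $\tilde z$ in $L^{s'}(B_{1/2})$ for some $s'>2^*$, and then Moser's iteration gives $\tilde z(0)\le C$. Thus $z\le Cd^{-(N-2)/2}$, and
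\[
h(z),f'(z)\le A_1z^{q-2}\le C_0d^{-2-2\nu},\qquad\text{where }2+2\nu:=\tfrac12(q-2)(N-2)>2.
\]
For large $M'$, the function $\sum_{y\in Y}(|x-y|^{2-N}-|x-y|^{2-N-\nu})$ is comparable to $d^{2-N}$ in $\{d\ge M'\}$ and is a supersolution for $-\Delta-C_0d^{-2-2\nu}$ there. This operator is coercive in $\{d>M'\}$, because its coefficient is small in $L^{N/2}$. The comparison principle gives the claim.
\end{proof}

\section{The variational setting}\label{sec:var}

Let $\|u\|_V^2:=\int(|\nabla u|^2+Vu^2)$, which defines an equivalent norm in $H$, and set
\begin{gather*}
J_V(u):=I_V'(u)u,\qquad\cN_V:=\{u\ne0:J_V(u)=0\},\\
c_V:=\inf_{\cN_V}I_V,\qquad\cN^b:=\{u\in\cN_V:I_V(u)\le b\}.
\end{gather*}
The following facts are contained in \cite[Section 3]{cm}, see Lemmas 3.2, 3.3, 3.6 and 3.9 there. Their proofs use only $(V1)$, $(f1)$ and $(f2)$.

\begin{proposition}\label{prop:facts}
\begin{enumerate}
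\item[(a)] $I_V$ is of class $\mathcal C^2$. For $u\ne0$, $I_V$ attains its maximum on the ray $\{tu:t>0\}$ at the only point $\pi_V(u)$ of this ray which lies on $\cN_V$. On $\cN_V$ we have $I_V(u)=\int Q(u)\ge(\frac12-\frac1\theta)\|u\|_V^2\ge c$.
\item[(b)] On each $\cN^b$, $J_V'$ is bounded and $|J_V'(u)u|\ge c$.
\item[(c)] A solution with $I_V(u)<2c_V$ does not change sign.
\item[(d)] Let $u_k\in\cN_V$, $I_V(u_k)\to\ell$ and $I_V'(u_k)\to0$. Along a subsequence, there are a solution $u$ of \eqref{P}, $m\ge0$ nontrivial solutions $w_i$ of \eqref{P0} and points $y_{i,k}$ with $|y_{i,k}|\to\infty$, such that
\[
u_k-\sum_{i=1}^mw_i(\cdot-y_{i,k})\to u\ \text{ in }H,\qquad\ell=I_V(u)+\sum_{i=1}^mI_0(w_i).
\]
\end{enumerate}
\end{proposition}

As in \cite{sw}, $\pi_V$ is a $\mathcal C^1$-diffeomorphism from the unit sphere of $H$ onto $\cN_V$, and $(I_V\circ\pi_V)'=I_V'$ on $\cN_V$. By (b), $\pi_V'$ is bounded on the preimage of $\cN^b$. Ekeland's principle shows that every minimizing sequence on $\cN_V$ is asymptotic to a Palais--Smale sequence. So, by (d), the infimum of $I_0$ on $\cN_0$ is the ground state energy $c_0$. We fix a positive radial ground state $\omega$ and write $\omega_y:=\omega(\cdot-y)$. Since $\int|V|\omega_y^2\to0$, we have
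\begin{equation}\label{eq:far}
\|\pi_V(\omega_y)-\omega_y\|\to0\quad\text{and}\quad I_V(\pi_V(\omega_y))\to c_0\qquad\text{as }|y|\to\infty.
\end{equation}
Thus $c_V\le c_0$, and $c_V$ is attained if $c_V<c_0$.

For $\ell\in[c_0,2c_0)$, let $\cK_\ell$ be the set of radial solutions of \eqref{P0} with energy $\ell$. Its elements do not change sign and are monotone in $|x|$. They are uniformly bounded, by Moser's iteration, and satisfy $|w(x)|\le C|x|^{-(N-2)/2}$. So (d), with $V=0$, shows that $\cK_\ell$ is compact.

Theorem \ref{thm:main} will be proved by contradiction. In the rest of this section and in the next one we fix $b\in(c_0,2c_0)$ and suppose that
\begin{equation}\tag{H}\label{H}
\text{\eqref{P} has no positive solution with }I_V(u)<2c_0.
\end{equation}
By Harnack's inequality, a nontrivial nonnegative solution is positive. Hence $c_V=c_0$ and, by (c), there is no nontrivial solution at all below $2c_0$. Now (d) reads as follows.

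\begin{lemma}\label{lem:PS}
If $u_k\in\cN^b$, $I_V(u_k)\to\ell$ and $I_V'(u_k)\to0$ then, along a subsequence, $\|u_k-w(\cdot-y_k)\|\to0$ with $w\in\cK_\ell$ and $|y_k|\to\infty$.
\end{lemma}

We need a barycenter map, in the spirit of \cite{bw,cp}, with a uniform continuity property.

\begin{lemma}\label{lem:bar}
There is a continuous map $\beta:\cN^b\to\R^N$ with the following properties.
\begin{enumerate}
\item[(a)] There are $\rho_0,C>0$ such that $|\beta(u)-\beta(u')|\le C$ if $\|u-u'\|\le\rho_0$.
\item[(b)] For each $\ell\in[c_0,b]$ there are $\rho_\ell,C>0$ such that $|\beta(u)-y|\le C$ if $\|u-w(\cdot-y)\|\le\rho_\ell$ for some $w\in\cK_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $b/2<\mu<\mu'<c_0$. We claim that there is $L$ such that, for each $u\in\cN^b$, some ball of radius $L$ carries an amount at least $\mu'$ of $\int Q(u)$.

Let $\tau,\eps\in(0,1)$ and $\hat u:=(|u|-\eps)^+$. Then $\int\hat u^2\le C_\eps$ and $0\le u^2-\hat u^2\le\min\{u^2,\eps\}+2\sqrt\eps\,u^2$. Since $q>2^*$ and $V\in L^{N/2}$, it follows that $\int(h(u)+|V|)(u^2-\hat u^2)\to0$ as $\eps\to0$, uniformly on $\cN^b$. Hence
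\[
\|\hat u\|_V^2\le\int h(u)\hat u^2+o_\eps(1)\qquad\text{and}\qquad\int h(u)\hat u^2\ge c.
\]
Take $\chi\in\mathcal C_c^\infty(B_L)$ with $|\chi|_2=1$ and $\|\chi\|\le C/L$, and set $\hat u_y:=\chi(\cdot-y)\hat u$. Then
\[
\int\|\hat u_y\|_V^2\,dy=\|\hat u\|_V^2+\|\chi\|^2\int\hat u^2,\qquad\iint h(u)\hat u_y^2\,dx\,dy=\int h(u)\hat u^2.
\]
So, choosing first $\eps$ small and then $L$ large, independently of $u$, we find $y$ such that $(1-\tau)\|\hat u_y\|_V^2<\int h(u)\hat u_y^2$. For $z:=\pi_V(\hat u_y)$, inequality \eqref{eq:tangent} gives
\[
I_V(z)\le\frac\tau2\|z\|_V^2+\int_{B_L(y)}Q(u)\le C\tau I_V(z)+\int_{B_L(y)}Q(u).
\]
As $I_V(z)\ge c_0$, the claim follows if $\tau$ is small.

Set $m_u(y):=\int_{B_L(y)}Q(u)$ and
\[
\beta(u):=\frac{\int y\,(m_u(y)-\mu)^+dy}{\int(m_u(y)-\mu)^+dy}.
\]
Since $\int Q(u)\le b<2\mu$, any two balls which carry an amount at least $\mu$ intersect. So the open set $\{m_u>\mu\}$ is nonempty and has diameter at most $2L$. The map $u\mapsto Q(u)\in L^1$ is Lipschitz on bounded sets. Therefore $\beta$ is continuous, and the sets $\{m_u>\mu\}$ and $\{m_{u'}>\mu\}$ meet if $\|u-u'\|$ is small. This gives (a). By compactness, there is $L'$ such that $\int_{B_{L'}}Q(w)\ge\mu'$ for all $w\in\cK_\ell$. In the situation of (b) we then have $\int_{B_{L'}(y)}Q(u)\ge\mu$, whence $|\beta(u)-y|\le L+L'$.
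\end{proof}

We call a continuous map $\eta:\cN^b\to\cN^b$ \emph{admissible} if $\beta\circ\eta-\beta$ is bounded.

\begin{lemma}\label{lem:flow}
For each $u\in\cN^b$, let $X_u\in H$ be a unit vector with $I_V'(u)X_u\ge c_*\|I_V'(u)\|$, where $c_*>0$ is fixed. Then there is a semiflow of admissible maps $\eta_\tau$ such that
\[
\|\partial_\tau\eta_\tau(u)\|\le C_1,\qquad\partial_\tau I_V(\eta_\tau(u))\le-c_1\|I_V'(\eta_\tau(u))\|,
\]
where $c_1,C_1>0$ do not depend on the choice of the $X_u$. Suppose, further, that $\Sigma\subset\cN^b$ is closed, that $\Theta$ is of class $\mathcal C^1$ and locally constant along rays in a neighborhood of $\Sigma$, and that $\Theta'(u)X_u>0$ on $\Sigma$. Then we may require that $\partial_\tau\Theta(\eta_\tau(u))<0$ whenever $\eta_\tau(u)\in\Sigma$.
\end{lemma}

\begin{proof}
Attach to $u/\|u\|$ the component of $X_u$ tangent to the unit sphere. The derivatives of $I_V\circ\pi_V$ and $\Theta\circ\pi_V$ in this direction are $\|u\|I_V'(u)X_u$ and $\|u\|\Theta'(u)X_u$. By \eqref{H}, $I_V'\ne0$ on $\cN^b$, so the desired inequalities persist near each point. A partition of unity yields a bounded, locally Lipschitz vector field on the sphere, and we transport its negative flow by $\pi_V$. The maps $\eta_\tau$ are admissible by Lemma \ref{lem:bar}(a), since the speed is bounded.
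\end{proof}

\section{A deformation to infinity}\label{sec:def}

We continue to suppose \eqref{H}. The goal of this section is the following statement.

\begin{proposition}\label{prop:def}
If $V\ge0$, or if $(f3)$ holds, there is an admissible map $\eta$ such that $\beta(\eta(u))\ne0$ for all $u\in\cN^b$.
\end{proposition}

The main case is $V\ge0$, which we assume in the next three lemmas. By \eqref{H} we have $V\not\equiv0$, so $W>0$ everywhere. Fix $\ell\in[c_0,b]$, write $\cK:=\cK_\ell$, and suppose for now that $\cK\neq\emptyset$.

The functions $f'(w)$, $w\in\cK$, are uniformly bounded. So there is $r_0>0$ such that no nonzero radial $\varphi\in\ker I_0''(w)$ has a zero in $\overline B_{r_0}$. Since
\[
\big(r^{N-1}w^2(\varphi/w)'\big)'=-r^{N-1}\big(f'(w)-h(w)\big)w\varphi,
\]
the quotient $\varphi/w$ is strictly monotone on $[0,r_0]$. Choose nonzero radial functions $\zeta_0,\zeta\ge0$ of class $\mathcal C^\infty$, supported in $B_{r_0/2}$ and in $B_{r_0}\smallsetminus\overline B_{r_0/2}$ respectively. For $\sigma\in\R$ and $y\in\R^N$, set $\xi_0^\sigma:=\zeta_0-\sigma\zeta$, $\xi_j^\sigma:=x_j\zeta$ for $1\le j\le N$, and
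\[
H_{\sigma,y}:=\Big\{u\in H:\int u\,\xi_j^\sigma(\cdot-y)=0\text{ for }j=0,\dots,N\Big\}.
\]
A radial function $w$ with $\int w\zeta\ne0$ lies in $H_{\sigma,0}$ exactly for $\sigma=\sigma_w:=\int w\zeta_0/\int w\zeta$. Let $\cC$ be the set of such $w$ which are nondegenerate critical points of $I_0$ restricted to $H_{\sigma_w,0}$. By the implicit function theorem, $\cC$ is a one-dimensional $\mathcal C^1$-manifold on which $\sigma_w$ is a local coordinate; the nearby critical points are radial by uniqueness. Hence each component of $\cC$ is a curve $\sigma\mapsto w_\sigma$.

\begin{lemma}\label{lem:arcs}
$\cK$ is covered by finitely many nondegenerate solutions, which are isolated in $\cK$, and the interiors of finitely many disjoint compact arcs $\{w_\sigma:\sigma\in\cJ\}$ in $\cC$. Replacing the arcs by finitely many subarcs, we can make them as close to $\cK$, and the measure of $\{\sigma\in\cJ:w_\sigma\notin\cK\}$ as small, as we wish.
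\end{lemma}

\begin{proof}
Let $w\in\cK$ be degenerate, with radial kernel element $\varphi$. The monotonicity of $\varphi/w$ gives $\int\varphi\,\xi_0^{\sigma_w}\ne0$. Moreover, $\int\partial_iw\,x_j\zeta$ is a nonzero multiple of $\delta_{ij}$, and the mixed integrals vanish by parity. By Lemma \ref{lem:kernel}, $H=\ker I_0''(w)\oplus H_{\sigma_w,0}$. As $I_0''(w)$ is a self-adjoint Fredholm operator, $w\in\cC$, and so are all nearby elements of $\cK$.

Nondegenerate solutions are isolated in $\cK$. Therefore $\cK\smallsetminus\cC$ is a finite set of isolated points, and $\cK\cap\cC$ is compact. The rest follows from the outer regularity of the Lebesgue measure.
\end{proof}

In what follows we treat one of the arcs. The finitely many points are handled in the same way, omitting $\sigma$ and $\xi_0^\sigma$ throughout. Write $w_{\sigma,y}:=w_\sigma(\cdot-y)$ and $g(\sigma):=I_0(w_\sigma)$. Note that $g'(\sigma)=0$ if $w_\sigma\in\cK$.

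\begin{lemma}\label{lem:red}
If the arc is close enough to $\cK$, there are $\rho_*,R_*,M>0$ with the following properties. For $\sigma\in\cJ$ and $|y|\ge R_*$, the restriction of $I_V$ to $H_{\sigma,y}$ has a unique critical point $u_{\sigma,y}$ within distance $\rho_*$ of $w_{\sigma,y}$. It is a $\mathcal C^1$-function of $(\sigma,y)$, $\|u_{\sigma,y}-w_{\sigma,y}\|\le MW(y)^{1/2}$, and
\begin{equation}\label{eq:fiber}
\|u-u_{\sigma,y}\|\le M\,\big\|I_V'(u)|_{H_{\sigma,y}}\big\|\quad\text{if }u\in H_{\sigma,y},\ \|u-w_{\sigma,y}\|\le\rho_*.
\end{equation}
The function $U(\sigma,y):=I_V(u_{\sigma,y})-g(\sigma)$ satisfies
\begin{equation}\label{eq:U}
M^{-1}W(y)\le U(\sigma,y)\le MW(y),\qquad|\partial_\sigma U|\le MU.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that
\begin{equation}\label{eq:wsigma}
c(1+|x|)^{2-N}\le|w_\sigma(x)|\le C(1+|x|)^{2-N}.
\end{equation}
The function $w_\sigma$ solves \eqref{P0} up to a bounded source supported in $B_{r_0}$. The upper bound follows from Kato's inequality and Lemma \ref{lem:decay}. By elliptic estimates, if $w_\sigma$ is close to a positive $w\in\cK$, then $w_\sigma\ge c$ on $\overline B_{r_0}$. Its negative part thus satisfies $\|w_\sigma^-\|^2\le C|w_\sigma^-|_{2^*}^{2^*-2}\|w_\sigma^-\|^2$, and $|w_\sigma^-|_{2^*}$ is small, so it vanishes. Then $w_\sigma$ is superharmonic outside $B_{r_0}$, which gives the lower bound. Negative solutions are symmetric.

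\emph{Step 2.} For $s\in[0,1]$ and large $|y|$, the Hessian $I_{sV}''(w_{\sigma,y})$ is uniformly invertible on $H_{\sigma,y}$. Otherwise there are $s_k$, $\sigma_k\to\sigma$, $|y_k|\to\infty$ and unit vectors $\psi_k\in H_{\sigma_k,y_k}$ whose images tend to $0$. For each fixed $\varphi\in H$ we have $\int V\varphi(\cdot-y_k)^2\to0$. So any weak limit of $\psi_k(\cdot+y_k)$ lies in the kernel of $I_0''(w_\sigma)$ on $H_{\sigma,0}$, and is zero. Hence $\int f'(w_{\sigma_k,y_k})\psi_k^2\to0$, and testing with $\psi_k$ gives $\|\psi_k\|^2+s_k\int V\psi_k^2\to0$, a contradiction.

For $\varphi\in H_{\sigma,y}$ we have $|I_{sV}'(w_{\sigma,y})\varphi|=s|\int Vw_{\sigma,y}\varphi|\le CsW(y)^{1/2}\|\varphi\|$, by \eqref{eq:wsigma}. The implicit function theorem now gives a locally unique solution $u^s\in H_{\sigma,y}$ of
\begin{equation}\label{eq:lagr}
-\Delta u^s+sVu^s=f(u^s)+\sum_{j=0}^N\lambda_j\xi_j^\sigma(\cdot-y),
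\end{equation}
of class $\mathcal C^1$ in $(s,\sigma,y)$, with $\|u^s-w_{\sigma,y}\|\le CsW(y)^{1/2}$. It also gives uniform bounds for $\lambda_j$, $\partial_\sigma\lambda_j$ and $\|\partial_\sigma u^s\|$, and the inequality \eqref{eq:fiber} for $u_{\sigma,y}:=u^1$.

\emph{Step 3.} Since $\partial_su^s\in H_{\sigma,y}$ and $u^0=w_{\sigma,y}$, we have
\[
U=\frac12\int_0^1\!\!\int V(u^s)^2\,dx\,ds,\qquad\partial_\sigma U=\int_0^1\!\!\int Vu^s\,\partial_\sigma u^s\,dx\,ds.
\]
As $V\ge0$, Kato's inequality, applied to \eqref{eq:lagr} and to its derivative in $\sigma$, shows that $z=|u^s|$ and $\psi=|\partial_\sigma u^s|$ satisfy the hypotheses of Lemma \ref{lem:decay} with $Y=\{y\}$, uniformly for large $|y|$. Hence $U+|\partial_\sigma U|\le CW(y)$. On the other hand, \eqref{eq:wsigma} yields
\[
\Big(\int V(u^s)^2\Big)^{1/2}\ge\Big(\int Vw_{\sigma,y}^2\Big)^{1/2}-C\|u^s-w_{\sigma,y}\|\ge(c-Cs)W(y)^{1/2}.
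\]
Integrating over small values of $s$, we get $U\ge cW(y)$.
\end{proof}

Passing to subarcs does not affect $M$. So we may assume that
\begin{equation}\label{eq:small}
\big|\{\sigma\in\cJ:g'(\sigma)\ne0\}\big|\le\frac1{8M},
\end{equation}
and, enlarging $R_*$, that $0<E<2c_0$, where $E:=g+U$.

The equations defining $H_{\sigma,y}$ have an invertible Jacobian with respect to $(\sigma,y)$ at $u=w_{\sigma,y}$. So, on a uniform neighborhood of $\{w_{\sigma,y}:\sigma\in\cJ,\ y\in\R^N\}$, they determine smooth coordinates $\Pi(u)=(\sigma(u),y(u))$ with $u\in H_{\Pi(u)}$. The map $\Pi$ is locally constant along rays, and $\ker\Pi'(u)=H_{\Pi(u)}$. By compactness and translation invariance, $\Pi'$ and $\Pi''$ are bounded and $\Pi'$ has a uniformly bounded right inverse. For large $R_*$ we have $\Pi(u_{\sigma,y})=(\sigma,y)$, and therefore
\begin{equation}\label{eq:gradE}
I_V'(u_{\sigma,y})=\nabla E(\sigma,y)\cdot\Pi'(u_{\sigma,y}).
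\end{equation}
In particular, $\nabla E$ does not vanish, by \eqref{H}.

\begin{lemma}\label{lem:step}
For each $\ell\in[c_0,b]$ there is $\delta>0$ with the following property: for every $R>0$ there is an admissible map $\eta$ such that
\[
\eta(\cN^{\ell+\delta}\cap\cN^b)\subset\cN^{\ell-\delta}\cup\{|\beta|\ge R\}.
\]
\end{lemma}

\begin{proof}
If $\cK=\emptyset$, this follows at once from Lemmas \ref{lem:PS} and \ref{lem:flow}. Otherwise, let $\cT_\rho$ be the $\rho$-neighborhood of the set of all translates of elements of $\cK$. Fix $\rho$ so small that $\cT_{3\rho}$ splits into disjoint tubes, one for each arc or point of Lemma \ref{lem:arcs}, and that in each tube $\Pi$ is defined, $\sigma(u)\in\cJ$, $\|u-w_{\Pi(u)}\|\le\rho_*$, and $|\beta(u)-y(u)|\le C$ for $u\in\cN^b$. The last property comes from Lemma \ref{lem:bar}(b).

\emph{Step 1: A second Lyapunov function.} For small $t>0$, let $g_t$ be a primitive of $\max\{-2Mt,\min\{g',2Mt\}\}$ which vanishes at some point of $\cJ$. By \eqref{eq:small}, $|g_t|\le t/4$. Set
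\[
\Lambda(\sigma,y):=g_t(\sigma)+U(\sigma,y),\qquad\sigma\in\cJ,\ |y|\ge R_*.
\]
Wherever $\Lambda\le t/2$ we have $U\le t$. By \eqref{eq:U}, at such points $|\partial_\sigma U|\le Mt$ and $W(y)\le Mt$. We take $t$ so small that the latter inequality forces $|y|\ge R_*+1$. We claim that
\begin{equation}\label{eq:lyap}
\nabla\Lambda\cdot\nabla E=(g_t'+\partial_\sigma U)(g'+\partial_\sigma U)+|\nabla_yU|^2>0\qquad\text{wherever }\Lambda\le t/2.
\end{equation}
Indeed, if $|g'|\le2Mt$, this expression equals $|\nabla E|^2$. If $|g'|>2Mt$, both factors are nonzero and have the sign of $g'$.

\emph{Step 2: The semiflow.} Consider the closed set
\[
\Sigma:=\{u\in\cN^b\cap\overline{\cT}_{2\rho}:|y(u)|\ge R_*,\ \Lambda(\Pi(u))=t/2\}.
\]
For $u\in\Sigma$, let $G:=\|I_V'(u)|_{H_{\Pi(u)}}\|$ and $e:=\nabla E(\Pi(u))$. From \eqref{eq:fiber} and \eqref{eq:gradE} we obtain
\[
\|I_V'(u)-e\cdot\Pi'(u)\|\le CG.
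\]
Choose $X'\in H$ with $\Pi'(u)X'=e$ and $\|X'\|\le C|e|$, and $X''\in H_{\Pi(u)}$ with $\|X''\|=G$ and $I_V'(u)X''=G^2$. For a large constant $C'$, the vector $X:=X'+C'X''$ satisfies $\Pi'(u)X=e$ and
\[
I_V'(u)X\ge\tfrac12(|e|^2+G^2),\qquad\|X\|+\|I_V'(u)\|\le C(|e|+G).
\]
So $X_u:=X/\|X\|$ satisfies $I_V'(u)X_u\ge c_*\|I_V'(u)\|$, with $c_*\in(0,1]$ independent of $t$, and $(\Lambda\circ\Pi)'(u)X_u>0$ by \eqref{eq:lyap}. Outside $\Sigma$, let $X_u$ be the normalized gradient. Let $\eta_\tau$ be given by Lemma \ref{lem:flow}, with $\Theta=\Lambda\circ\Pi$. The constants $c_1,C_1$ do not depend on $t$.

\emph{Step 3: The choice of $\delta$.} By Lemma \ref{lem:PS} there are $c_2,\delta>0$ such that $\|I_V'\|\ge c_2$ on $\mathcal S\smallsetminus\cT_\rho$, where $\mathcal S:=\{u\in\cN^b:|I_V(u)-\ell|\le\delta\}$. We decrease $\delta$ so that $2\delta<c_1c_2\rho/C_1$. Then $\delta$ is independent of $t$, and a trajectory cannot go from $\cT_\rho$ to the complement of $\cT_{2\rho}$ while it stays in $\mathcal S$.

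\emph{Step 4: Conclusion.} Set
\[
\mathcal F:=\{u\in\cT_\rho:|y(u)|>R_*,\ \Lambda(\Pi(u))<t/2\}.
\]
A Palais--Smale sequence in $\mathcal S$ eventually lies in $\cT_\rho$, and $|\beta(u_k)|\to\infty$ by Lemmas \ref{lem:PS} and \ref{lem:bar}(b). Hence $|y(u_k)|\to\infty$ and $\Lambda(\Pi(u_k))\le t/4+o(1)$. This shows that $\|I_V'\|\ge c_3(t)>0$ on $\mathcal S\smallsetminus\mathcal F$.

Fix $T>2\delta/(c_1c_3(t))$. Let $u\in\cN^{\ell+\delta}\cap\cN^b$, and suppose that $\eta_T(u)\notin\cN^{\ell-\delta}$. Then the trajectory stays in $\mathcal S$ up to time $T$, so it meets $\mathcal F$. From then on it remains in $\cT_{2\rho}$, by Step 3. It cannot reach $\Sigma$, because $\Lambda\circ\Pi$ is strictly decreasing there, and so it cannot reach $\{|y|=R_*\}$ either. Thus $W(y(\eta_T(u)))\le Mt$. As $W$ is positive and continuous, this implies $|\beta(\eta_T(u))|\ge R$ if $t$ was chosen small enough.
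\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:def}]
Let $V\ge0$. Let $\mathcal A$ be the set of $a\le b$ such that, for every $R$, some admissible map sends $\cN^a$ into $\{|\beta|\ge R\}$. It contains $(-\infty,c_0)$. Set $\ell:=\sup\mathcal A$ and take $\delta$ from Lemma \ref{lem:step}. Given $R$, choose an admissible map $\eta^1$ which sends $\cN^{\ell-\delta}$ into $\{|\beta|\ge R\}$. Let $\eta^2$ be given by Lemma \ref{lem:step} for the radius $R+\sup|\beta\circ\eta^1-\beta|$. Then $\eta^1\circ\eta^2$ is admissible, and it sends $\cN^{\ell+\delta}\cap\cN^b$ into $\{|\beta|\ge R\}$. So $\min\{\ell+\delta,b\}\in\mathcal A$, and it follows that $b\in\mathcal A$.

If $(f3)$ holds, we argue as in \cite{cm}. By Ekeland's principle and Lemmas \ref{lem:PS} and \ref{lem:bar}, $|\beta|\to\infty$ along minimizing sequences. So $\beta\ne0$ on $\cN^{c_0+\delta}$ for some $\delta>0$. By Proposition \ref{prop:limit}, $\cK_\ell=\emptyset$ for $c_0<\ell\le b$. Hence $\|I_V'\|\ge c$ on $\cN^b\smallsetminus\cN^{c_0+\delta}$, and the semiflow of Lemma \ref{lem:flow} takes $\cN^b$ into $\cN^{c_0+\delta}$ in finite time.
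\end{proof}

\section{Existence of a positive solution}\label{sec:ex}

We begin with the assumption $(V2')$.

\begin{lemma}\label{lem:V2}
$(V2')$ holds in each of the following cases: {\rm(a)} $N=3$; {\rm(b)} $N=4$ and $V^+=o(|x|^{-2}/\log|x|)$; {\rm(c)} $N\ge5$ and $V^+=o(|x|^{2-N})$.
\end{lemma}

\begin{proof}
(b), (c): The region $|x-y|\ge|y|/2$ contributes at most $C\int V^+(|x|+|y|)^{4-2N}$ to $W(y)$. This is $o(|y|^{2-N})$, by H\"older's inequality and the density of $\mathcal C_c^\infty$ in $L^{N/2}$. The remaining region contributes at most $C\sup_{|x|\ge|y|/2}V^+$, times $\log|y|$ if $N=4$. So $W(y)=o(|y|^{2-N})$.

(a): Let $R$ be large and $m_R:=\int_{|x|\ge R/2}(V^+)^{3/2}$. By the weak type inequality for the one-dimensional maximal function, there is $r\in[R,2R]$ such that
\begin{equation}\label{eq:shell}
\int_{||x|-r|\le t}(V^+)^{3/2}\le Cm_R\,t/R\qquad\text{for all }0<t\le R/2.
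\end{equation}
Let $\Gamma\subset\partial B_r$ be connected, with diameter $D>0$. Choose $a,a'\in\Gamma$ with $|a-a'|\ge D/2$, and an integer $n\ge|a-a'|$. By connectedness there are $y_1,\dots,y_n\in\Gamma$ with $|y_i-a|=i|a-a'|/n$. The uniform probability measure $\mathfrak m$ on these points satisfies $\mathfrak m(\overline B_t(x))\le6t/D$ for all $x$ and $t\ge1$.

Set $K_t(x):=Dt^{-2}\mathfrak m(\overline B_t(x))$. As $(1+|x|)^{-2}\le4\sum_tt^{-2}1_{\{|x|\le t\}}$, where $t$ runs over $1,2,4,\dots$, we have
\[
D\inf_\Gamma W\le D\int W\,d\mathfrak m\le4\sum_t\int V^+K_t.
\]
The function $K_t$ is supported in $\{||x|-r|\le t\}$, and $|K_t|_\infty\le6/t$, $|K_t|_1=CDt$. Hence $|K_t|_3\le C(R/t)^{1/3}$. For $t\le R/2$, H\"older's inequality and \eqref{eq:shell} give
\[
\int V^+K_t\le Cm_R^{2/3}(t/R)^{1/3}.
\]
For $t>R/2$ we have $K_t\le4Rt^{-2}1_{B_{5t}}$, and $\int_{B_{5t}}V^+=o(t)$ because $V^+\in L^{3/2}$. Summing over $t$, we get $D\inf_\Gamma W=o(1)$ as $R\to\infty$, uniformly in $\Gamma$.
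\end{proof}

The next lemma selects a partner for each bump on a large sphere.

\begin{lemma}\label{lem:partner}
Assume $(V2')$. For each $\eps>0$ there are arbitrarily large $r$ and continuous maps $\vartheta:\partial B_r\to\partial B_r$ which are not surjective and satisfy
\[
W(y)+W(\vartheta(y))\le\eps\,(1+|y-\vartheta(y)|)^{2-N}\qquad\text{for all }y\in\partial B_r.
\]
\end{lemma}

\begin{proof}
Given $\eps'>0$, choose $r$ such that $W\le\eps'$ on $\partial B_r$ and the supremum in $(V2')$ is at most $\eps'$. Then $\widetilde W:=W+\eps'(2r)^{2-N}$ is positive, and $(\diam\Gamma)^{N-2}\inf_\Gamma\widetilde W\le2\eps'$ for every connected $\Gamma\subset\partial B_r$.

The components of the sets $\{y\in\partial B_r:2^{j-1}<\widetilde W(y)<2^{j+1}\}$, $j\in\mathbb Z$, form an open cover of the sphere in which no point belongs to three members. Take a finite subcover $(O_i)$, a subordinate partition of unity $(\phi_i)$, and points $a_i\in O_i$. Whenever $O_i$ meets $O_k$, choose a piecewise geodesic path $\alpha_{ik}:[0,1]\to O_i\cup O_k$ from $a_i$ to $a_k$, with $\alpha_{ki}(t)=\alpha_{ik}(1-t)$. Define $\vartheta(y):=a_i$ if $y$ lies only in $O_i$, and $\vartheta(y):=\alpha_{ik}(\phi_k(y))$ if $y\in O_i\cap O_k$.

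This map is continuous. Its image lies in a finite union of arcs and points, so it is not surjective. The points $y$ and $\vartheta(y)$ belong to a connected set $\Gamma$, equal to $O_i$ or to $O_i\cup O_k$, on which $\sup\widetilde W\le8\inf\widetilde W$. Hence
\[
\big(W(y)+W(\vartheta(y))\big)\,|y-\vartheta(y)|^{N-2}\le32\eps'.
\]
Since also $W(y)+W(\vartheta(y))\le2\eps'$, the claim follows.
\end{proof}

For $a,a'\in\R^N$ and $\lambda\in[0,1]$, set
\[
Z(a,a',\lambda):=\pi_V\Big(\sqrt{\lambda\omega_a^2+(1-\lambda)\omega_{a'}^2}\,\Big).
\]
This depends continuously on $(a,a',\lambda)$, by dominated convergence and Proposition \ref{prop:limit}.

\begin{proposition}\label{prop:energy}
There is $\eps_1>0$ such that $I_V(Z(a,a',\lambda))<2c_0$ for all $\lambda\in[0,1]$, whenever $W(a)+W(a')\le\eps_1(1+|a-a'|)^{2-N}$.
\end{proposition}

\begin{proof}
Write $Z(a,a',\lambda)=z=\sqrt{s^2\omega_a^2+t^2\omega_{a'}^2}$ with $s,t\ge0$, and set $D:=|a-a'|$. Computing $|\nabla z|^2$, we find
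\[
I_V(z)\le I_0(s\omega)+I_0(t\omega)+C_0\big(s^2W(a)+t^2W(a')\big)-G_1-G_2,
\]
where
\[
G_1:=\frac{s^2t^2}2\int\frac{|\omega_a\nabla\omega_{a'}-\omega_{a'}\nabla\omega_a|^2}{z^2},\qquad G_2:=\int\big[F(z)-F(s\omega_a)-F(t\omega_{a'})\big]
\]
are nonnegative. The function $I_0(s\omega)$ attains its maximum $c_0$ only at $s=1$, and $I_0(s\omega)/s^2\to-\infty$ as $s\to\infty$. So, for some $d>0$ and all small $\eps_1$, the quantity $I_0(s\omega)+C_0\eps_1s^2$ is at most $c_0+d$ for every $s$, and at most $c_0-2d$ for $s\notin[\frac12,2]$. This settles the case where $s$ or $t$ lies outside $[\frac12,2]$.

If $s,t\in[\frac12,2]$, it suffices to show that $G_1+G_2\ge c(1+D)^{2-N}$. For $D\le4$ we have $G_2\ge c$, by \eqref{eq:super} and compactness. Let $D\ge4$ and $e:=(a'-a)/D$. In the ball of radius $D/4$ centered at $(a+a')/2$, the functions $\omega_a$, $\omega_{a'}$ and $z$ are comparable to $D^{2-N}$. In the same ball $e\cdot\nabla\omega_a\le-cD^{1-N}$ and $e\cdot\nabla\omega_{a'}\ge cD^{1-N}$, because $-r^{N-1}\omega'(r)$ is increasing. So the integrand of $G_1$ is at least $cD^{2-2N}$ there, and $G_1\ge cD^{2-N}$.
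\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \eqref{H} holds, so that $c_V=c_0$. If $V\le0$ and $V\not\equiv0$, then $c_V\le I_V(\pi_V(\omega))<c_0$. Hence either $V\ge0$ or $(f3)$ holds. By Lemma \ref{lem:V2}, $(V2')$ holds in every dimension.

Take $r$ and $\vartheta$ from Lemma \ref{lem:partner}, with $\eps=\eps_1$ and with $r$ so large that $2W\le\eps_1$ outside $B_r$. Since $\vartheta$ is not surjective, the map $x\mapsto\vartheta(2x)$ on $\partial B_{r/2}$ has a continuous extension $\bar\vartheta:\overline B_{r/2}\to\partial B_r$. Define $\gamma:\R^N\to\cN_V$ by
\[
\gamma(x):=\begin{cases}
\pi_V(\omega_{\bar\vartheta(x)})&\text{if }|x|\le r/2,\\[2pt]
Z\big(\frac{rx}{|x|},\vartheta\big(\frac{rx}{|x|}\big),\frac{2|x|}r-1\big)&\text{if }r/2\le|x|\le r,\\[2pt]
\pi_V(\omega_x)&\text{if }|x|\ge r.
\end{cases}
\]
This map is continuous, and $I_V\circ\gamma<2c_0$ by Proposition \ref{prop:energy}, which includes the case $a=a'$. In view of \eqref{eq:far}, $\gamma$ takes values in $\cN^b$ for some $b\in(c_0,2c_0)$. By \eqref{eq:far} and Lemma \ref{lem:bar}(b), $\beta(\gamma(x))-x$ is bounded.

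Let $\eta$ be given by Proposition \ref{prop:def}. Then $\beta\circ\eta\circ\gamma$ is a bounded continuous perturbation of the identity of $\R^N$ which has no zero. This contradicts Brouwer's fixed point theorem.
\end{proof}

\section{Optimality of the decay assumption}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that $u_k$ are positive solutions for $V_k=A_kv$, with $A_k\to\infty$ and $\int Q(u_k)=I_{V_k}(u_k)\le2c_0$. Then $\|u_k\|_{V_k}\le C$. As $-\Delta u_k\le f(u_k)$, Moser's iteration gives $u_k(x)^2\le C\int_{B_1(x)}u_k^2\le C$. Also $\sup u_k\ge c$, because $\|u_k\|^2\le C(\sup u_k)^{q-2^*}\|u_k\|^{2^*}$. We pass to subsequences without further notice.

Call $(y_k)$ a \emph{peak} if $u_k(y_k)\ge c>0$. For a peak, the bound on $\int V_ku_k^2$ gives $V_k(y_k)\le C$, so $|y_k|\to\infty$. Thus $V_k(\cdot+y_k)\to\lambda\ge0$ locally uniformly, and $u_k(\cdot+y_k)$ converges weakly to a positive solution $w$ of $-\Delta w+\lambda w=f(w)$ with $\lambda\int w^2<\infty$. Since $J_0(w)\le0$, we have $\int Q(w)\ge\int Q(\pi_0(w))\ge c_0$. So there are at most two mutually diverging peaks. Take a maximal family $Y_k$ of such peaks, and set $d_k:=\dist(\cdot,Y_k)$. By maximality, $u_k$ is uniformly small where $d_k$ is large. As $h(s)\le A_1s^{q-2}$, Lemma \ref{lem:decay} applies and gives
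\begin{equation}\label{eq:uk}
u_k\le C(1+d_k)^{2-N}.
\end{equation}
Fix $y_k\in Y_k$, with profile $w$ and limit $\lambda$. Write $R:=|y_k|$ and $D:=\diam Y_k$.

\emph{Case 1: $D=o(R)$.} Testing the equation with $\partial_eu_k$, where $e:=y_k/R$, we get $\int(\partial_ev)u_k^2=0$. In $B:=B_{R/2}(y_k)$ we have $-\partial_ev\ge cv(y_k)/R$. Moreover,
\[
\int|\nabla v|\,(R+|x|)^{4-2N}\le CR^{3-N}v(y_k).
\]
Therefore
\begin{equation}\label{eq:case1}
c\le\int_Bu_k^2\le C\eps_k^2R^{4-N},\qquad\text{where }\eps_k:=\sup_{x\notin B}\,(R+|x|)^{N-2}u_k(x).
\end{equation}
By \eqref{eq:uk}, $\eps_k\le C$. This is a contradiction if $N\ge5$.

If $N=4$, it shows that $w\in L^2$. Then $\lambda>0$, for otherwise $w$ would be superharmonic and $w\ge c(1+|x|)^{-2}$. Hence $V_k-h(u_k)\ge c$ in the annulus $R/4\le|x-y_k|\le3R/4$, and $u_k\le Ce^{-cR}$ on $\partial B$. The comparison argument of Lemma \ref{lem:decay}, applied outside $B$, gives $\eps_k\to0$. This again contradicts \eqref{eq:case1}.

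\emph{Case 2: $R\le CD$.} Now $Y_k=\{y^1,y^2\}$, with $y^1=y_k$. Let $\chi_i$ be cut-off functions supported in $B_{D/2}(y^i)$ and equal to $1$ on $B_{D/4}(y^i)$, with $|\nabla\chi_i|\le C/D$. Write $\pi_0(\chi_iu_k)=t_i\chi_iu_k$. The functions $\chi_iu_k$ are bounded in $H$ and have nonzero weak limits after translation, so $c\le t_i\le C$. Testing the equation with $\chi_i^2u_k$ and using \eqref{eq:tangent}, we obtain
\[
c_0\le I_0(t_i\chi_iu_k)\le\int_{B_{D/2}(y^i)}Q(u_k)+\frac{t_i^2}2\int\big(|\nabla\chi_i|^2-V_k\chi_i^2\big)u_k^2.
\]
By \eqref{eq:uk}, $\int|\nabla\chi_i|^2u_k^2\le CD^{2-N}$. Adding the two inequalities and recalling that $\int Q(u_k)\le2c_0$, we find
\begin{equation}\label{eq:case2}
\int V_k\chi_1^2u_k^2\le CD^{2-N}\le CR^{2-N}.
\end{equation}
In particular $V_k(y_k)\le CR^{2-N}$. This is a contradiction if $N\ge5$, since $A_k\to\infty$.

If $N=4$, it shows that $u_k$ is a supersolution for $-\Delta+CR^{-2}$ in $B_{R/2}(y_k)$. Comparing $u_k$ with the fundamental solution of this operator, minus its boundary value, we get $u_k\ge c|x-y_k|^{-2}$ for $1\le|x-y_k|\le cR$. Thus
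\[
\int V_k\chi_1^2u_k^2\ge cV_k(y_k)\log R\ge cA_kR^{-2},
\]
which contradicts \eqref{eq:case2}.
\end{proof}

\end{document}
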